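# Monotonicity in the law of thin numbers from the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_n$ be the law of a sum of $n$ i.i.d. counts with finite mean, thinned by the factor $1/n$. Yu proved that the relative entropy of $P_n$ with respect to its Poisson limit decreases in $n$, and that the entropy of $P_n$ increases if the counts are ultra-log-concave. We give short proofs of both statements. The first follows by throwing balls into boxes and applying the chain rule for Shannon entropy. The second follows from the first and a one-line comparison of generating functions, and it needs only that the generating function be log-concave.

## 1. Introduction

Let $f$ be a probability mass function (pmf) on $\mathbb Z_+=\{0,1,\dots\}$ with finite mean $\lambda$ and generating function $G(s)=\sum_k f_ks^k$. Its *thinning* $T_\alpha f$ is the law of a $\mathrm{Bin}(X,\alpha)$ variable, where $X\sim f$. Put
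$$P_n=T_{1/n}(f^{*n}).$$
The law of thin numbers of Harremoës, Johnson and Kontoyiannis [1] says that $P_n$ converges to the Poisson law $\pi_\lambda$.

Write $H$ for Shannon entropy and $D(\cdot\,\|\,\cdot)\in[0,\infty]$ for relative entropy, with natural logarithms. The pmf $f$ is *ultra-log-concave* (ULC) if the sequence $a_k=k!f_k$ is supported on an interval of integers and satisfies $a_k^2\ge a_{k-1}a_{k+1}$ for $k\ge1$.

**Theorem.** *Let $f$ be any pmf on $\mathbb Z_+$ with finite mean $\lambda$, and let $1\le m<n$.*

**(a)** $D(P_n\|\pi_\lambda)\le D(P_m\|\pi_\lambda)$.

**(b)** *If $f$ is ULC, or more generally if $\log G$ is concave on $(0,1]$, then $H(P_n)\ge H(P_m)$.*

### Previous proofs

Part (a) and the ULC case of (b) are the main results of Yu [2, Theorems 2 and 3].

Yu derives (a) from two inequalities. His *thinning lemma* is $D(T_\alpha f\|\pi_{\alpha\lambda})\le\alpha D(f\|\pi_\lambda)$. His *convolution lemma* says that $D(f^{*n}\|\pi_{n\lambda})/n$ is nonincreasing. Both rest on a de Bruijn-type formula, which expresses the derivative of relative entropy under thinning through the size-biased law. The convolution lemma also uses a leave-one-out mixture formula for size-biased convolutions. Each lemma is proved for finite support and then extended by truncation.

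Kavvadias [3] recently gave new proofs of the thinning lemma and of the convergence to $\pi_\lambda$. They use the Poisson–Föllmer process and the stochastic variational formula of Klartag and Lehec [4]. I know of no earlier proof of (a) that avoids a de Bruijn-type formula.

For (b), Yu shows that $P_n$ increases in the convex order, by a Schur-concavity computation. He combines this with the preservation of log-concavity under convolution and thinning. Johnson and Yu [5, Theorem 3.2] gave a second proof, of a more general inequality for independent ULC summands. It uses Yu's relative entropy inequalities and an analysis of Hessian terms.

### What is new

1. **A direct proof of (a).** We treat thinning and convolution together, by one application of the chain rule. The proof uses neither of Yu's lemmas, and no differentiation, size-biasing, truncation or continuous-time process. Its only limiting step is that a given collection of balls is unlikely to collide when the number of boxes is large.

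2. **A short deduction of (b) from (a).** It uses no stochastic orders, majorization or preservation theorems for log-concavity.

3. **A weaker hypothesis in (b).** Concavity of $\log G$ allows pmfs that are not even log-concave.

Sections 2 and 3 contain the whole proof of the Theorem. For completeness, Section 4 also identifies the limits of the two sequences, which is [2, Theorem 1]. We do not reprove the auxiliary inequalities or the convergence rates of [2].

### Conventions

The case $\lambda=0$ is trivial, so assume $\lambda>0$. Thinning by $\alpha$ replaces $G(1-u)$ by $G(1-\alpha u)$. Hence $T_\alpha T_\beta=T_{\alpha\beta}$, thinning commutes with convolution, $P_n$ has mean $\lambda$, and
$$\sum_k P_n(k)(1-u)^k=G(1-u/n)^n,\qquad 0\le u\le1. \tag{1}$$

We use the chain rule, the fact that conditioning reduces entropy, and the data processing inequality [6]. We also use that $D(p\|q)$ is lower semicontinuous under pointwise convergence of the pmf $p$. This is Fatou's lemma for the nonnegative terms $p_k\log(p_k/q_k)-p_k+q_k$.

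A $\mathbb Z_+$-valued variable with finite mean $\mu$ has entropy at most $(\mu+1)\log2$, by comparison with the pmf $2^{-k-1}$. So all Shannon entropies below are finite, and the identity
$$D(X\|q)=\mathbb E[-\log q(X)]-H(X) \tag{2}$$
holds even when its two sides are infinite. Inside $D$, a random variable stands for its law.

For a vector $x=(x_1,\dots,x_K)$, write $|x|=\sum_t x_t$, $x_{<t}=(x_1,\dots,x_{t-1})$ and $x_{\le t}=(x_1,\dots,x_t)$.

## 2. Proof of (a)

Put $g=T_{1/m}f$ and $\alpha=m/n$, so that
$$P_m=g^{*m},\qquad P_n=T_\alpha(g^{*n}).$$

Let $Y_1,\dots,Y_n$ be i.i.d. with law $g$, and let $N=Y_1+\dots+Y_n$. Take $Y_i$ balls of colour $i$ for each $i$, and throw all $N$ balls independently and uniformly into $K$ boxes. In box $t$, let

- $A_t$ be the number of balls of colours $1,\dots,m$;
- $R_t$ be the number of balls of the remaining colours;
- $C_t=A_t+R_t$ be the total number of balls.

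The vectors $A$ and $R$ are independent, $|A|\sim P_m$, and $|C|=N$.

A colour-blind observer opens the boxes in order. After opening box $t$, she guesses $A_t$ by sampling from its conditional law given the totals seen so far. Call her guess $B_t$. Formally, $B_1,\dots,B_K$ are conditionally independent given $C$, with
$$\Pr(B_t=b\mid C)=\Pr(A_t=b\mid C_{\le t}). \tag{3}$$
In particular, $(B_t,C_{\le t})$ has the same law as $(A_t,C_{\le t})$.

**Step 1: the guesses have at least as much entropy as the true counts.** The conditional law of $B_{<t}$ given $(C,B_t)$ depends only on $C_{<t}$. So $B_t$ and $B_{<t}$ are conditionally independent given $C_{<t}$. Therefore
$$
\begin{aligned}
H(B_t\mid B_{<t})&\ge H(B_t\mid B_{<t},C_{<t})=H(B_t\mid C_{<t})\\
&=H(A_t\mid C_{<t})\\
&\ge H(A_t\mid A_{<t},R_{<t})=H(A_t\mid A_{<t}).
\end{aligned}
$$
The last line uses $C_{<t}=A_{<t}+R_{<t}$ and the independence of $A$ and $R$. Summing over $t$, the chain rule gives $H(B)\ge H(A)$.

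**Step 2: comparison with the Poisson law.** Let $\Pi$ be the law of $K$ independent Poisson variables of mean $\lambda/K$. Then
$$D\big(|B|\,\big\|\,\pi_\lambda\big)\le D(B\|\Pi)\le D(A\|\Pi)=D(P_m\|\pi_\lambda). \tag{4}$$

The first inequality is data processing.

For the second, $\Pi$ is a product measure and $B_t$ has the same law as $A_t$ for each $t$. Thus $\mathbb E[-\log\Pi(B)]=\mathbb E[-\log\Pi(A)]$, and (2) and Step 1 apply.

For the equality, under both $\Pi$ and the law of $A$, the vector given its sum is multinomial with equal cell probabilities. Hence $\Pr(A=a)/\Pi(a)=P_m(|a|)/\pi_\lambda(|a|)$.

**Step 3: with many boxes, guessing is thinning.** Permuting the colours preserves the law of the experiment and leaves $C$ unchanged. So, given $C_{\le t}$, every colour has the same expected count $C_t/n$ in box $t$, and
$$\mathbb E[A_t\mid C_{\le t}]=\alpha C_t. \tag{5}$$

Since $0\le A_t\le C_t$, it follows from (3) and (5) that, given $C$, the guess $B_t$ is $0$ if $C_t=0$ and is $\mathrm{Bernoulli}(\alpha)$ if $C_t=1$. Thus, whenever no box holds two or more balls, the conditional law of $|B|$ given $C$ is $\mathrm{Bin}(N,\alpha)$.

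The average of $\mathrm{Bin}(N,\alpha)$ over $N\sim g^{*n}$ is $P_n$. Two given balls share a box with probability $1/K$. So for every $j$,
$$\big|\Pr(|B|=j)-P_n(j)\big|\le\Pr\Big(\max_t C_t\ge2\Big)\le\mathbb E\min\{1,N^2/K\}.$$
The right side tends to $0$ as $K\to\infty$, by bounded convergence.

Letting $K\to\infty$ in (4), lower semicontinuity gives $D(P_n\|\pi_\lambda)\le D(P_m\|\pi_\lambda)$. ∎

*Related ideas.* Spreading a count over ordered boxes is a discrete counterpart of the counting-process viewpoint of [3, 4]. The symmetry identity (5) takes the place of the projection and mixture identities of [7, 8], on which Yu's convolution lemma is based.

## 3. Proof of (b)

For a pmf $p$ with mean $\lambda$, put $L(p)=\sum_kp_k\log k!$. By (2),
$$H(p)+D(p\|\pi_\lambda)=\lambda-\lambda\log\lambda+L(p). \tag{6}$$
In view of (a), it suffices to show that $L(P_n)$ is finite and nondecreasing in $n$. This way of splitting the entropy comes from Johnson [9] and is also used in [5]. We will read off the monotonicity of $L(P_n)$ from the generating function (1).

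**Step 1: $L$ is an integral of the generating function.** For $0<u<1$ let
$$w(u)=\frac1{-u\log(1-u)},\qquad\text{so that}\quad 0<w(u)\le u^{-2}.$$
Malmstén's classical formula reads
$$\log k!=\int_0^1\big[(1-u)^k-1+ku\big]\,w(u)\,du,\qquad k\in\mathbb Z_+. \tag{7}$$
(See [10, 11] for its use in computing entropies.) To check it, note that both sides vanish at $k=0$. With $s=1-u$, the increment of the right side from $k$ to $k+1$ is
$$\int_0^1\frac{1-s^k}{-\log s}\,ds=\int_0^1\!\!\int_0^k s^x\,dx\,ds=\log(k+1).$$

The integrand in (7) is nonnegative, so we may average over $k\sim P_n$. By (1),
$$L(P_n)=\int_0^1 b_n(u)\,w(u)\,du,\qquad b_n(u)=G(1-u/n)^n-1+\lambda u\ge0. \tag{8}$$

**Step 2: the integrand increases with $n$.** Suppose that $\log G$ is concave on $(0,1]$. Then $\varphi(u)=\log G(1-u)$ is concave on $[0,1)$, with $\varphi(0)=0$ and $\varphi'(0+)=-\lambda$. Hence
$$m\varphi(u/m)\le n\varphi(u/n)\le-\lambda u.$$
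Exponentiating gives
$$b_m(u)\le b_n(u)\le e^{-\lambda u}-1+\lambda u\le\lambda^2u^2/2.$$
By (8), $L(P_m)\le L(P_n)\le\lambda^2/2$. All terms in (6) are therefore finite for $P_m$ and $P_n$, and (a) yields
$$H(P_n)-H(P_m)=\big[L(P_n)-L(P_m)\big]+\big[D(P_m\|\pi_\lambda)-D(P_n\|\pi_\lambda)\big]\ge0.$$

**Step 3: if $f$ is ULC, then $\log G$ is concave.** This is known (see [12]), and the proof is short. The ratios $a_{k+1}/a_k$ of $a_k=k!f_k$ are nonincreasing on the support, which is an interval. So $a_{j+1}a_k\ge a_ja_{k+1}$ for all $j<k$.

We have $G(s)=\sum_j a_js^j/j!$ and $G'(s)=\sum_j a_{j+1}s^j/j!$. For $0<s<t<1$, pairing the terms $(j,k)$ and $(k,j)$ gives
$$G'(s)G(t)-G(s)G'(t)=\sum_{j<k}\frac{(a_{j+1}a_k-a_ja_{k+1})(s^jt^k-s^kt^j)}{j!\,k!}\ge0.$$
So $G'/G$ is nonincreasing on $(0,1)$, and by continuity $\log G$ is concave on $(0,1]$. ∎

**Example.** The hypothesis in (b) is strictly weaker than ULC. Let $f$ be uniform on $\{1,3\}$, which is not a log-concave pmf. Then $G(s)=s(1+s^2)/2$, and
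$$(\log G)''(s)=-\frac1{s^2}+\frac{2(1-s^2)}{(1+s^2)^2}<0\qquad(0<s\le1),$$
because $2s^2(1-s^2)\le\frac12$. So $H(P_n)$ is nondecreasing for this $f$.

## 4. The limits

The following known result is not used above. Together with the Theorem, it gives monotone convergence in the full form stated by Yu.

**Proposition** ([1]; [2, Theorem 1]). *Let $f$ have finite mean $\lambda$. Then $P_n\to\pi_\lambda$ pointwise and $H(P_n)\to H(\pi_\lambda)$. If $D(P_m\|\pi_\lambda)<\infty$ for some $m$, then $D(P_n\|\pi_\lambda)\to0$.*

*Proof.* The function $r(v)=G(1-v)-1+\lambda v$ is convex and nonnegative on $[0,1]$, with $r(0)=0$ and $r(v)=o(v)$ as $v\downarrow0$. Hence $G(1-u/n)^n\to e^{-\lambda u}$. By (1) and the continuity theorem for generating functions, $P_n\to\pi_\lambda$ pointwise.

For the entropy we follow [2]. Fatou's lemma gives $\liminf H(P_n)\ge H(\pi_\lambda)$. With $q_k=2^{-k-1}$, every pmf $p$ of mean $\lambda$ satisfies $D(p\|q)=(\lambda+1)\log2-H(p)$. Lower semicontinuity of $D(\cdot\|q)$ then gives $\limsup H(P_n)\le H(\pi_\lambda)$.

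Now suppose $D(P_m\|\pi_\lambda)<\infty$, so that $L(P_m)<\infty$ by (6). For $x\in[0,1]$ we have
$$1-nx\le(1-x)^n\le1-nx+n^2x^2/2.$$
Taking $x=1-G(1-u/n)=\lambda u/n-r(u/n)$, which is at most $\lambda u/n$, gives
$$n\,r(u/n)\le b_n(u)\le n\,r(u/n)+\lambda^2u^2/2.$$
By convexity, $n\,r(u/n)$ is nonincreasing in $n$. So for $n\ge m$,
$$0\le b_n(u)\le b_m(u)+\lambda^2u^2/2,$$
and the right side is integrable against $w$. Dominated convergence in (8), together with (7), gives
$$L(P_n)\to\int_0^1(e^{-\lambda u}-1+\lambda u)\,w(u)\,du=L(\pi_\lambda).$$
Since also $H(P_n)\to H(\pi_\lambda)$, identity (6) gives $D(P_n\|\pi_\lambda)\to D(\pi_\lambda\|\pi_\lambda)=0$. ∎
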